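\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ind}{\mathbf{1}}

\title{Exact Limits to the Evolution of Cooperation:\\
Assortative Encounters with Selfknowledge and Arbitrary Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

Sobkowicz~\cite{sob03} added knowledge of one's own type to Bergstrom's
model of partner choice in the one-shot Prisoner's Dilemma. For two labels
and one fixed rule of consent, he concluded that only pure populations are
stable. We treat arbitrary distributions of labels and all voluntary
procedures for forming pairs, including those that use announcements,
lotteries or costly signals. We find the exact maximum, over all procedures,
of the payoff advantage of cooperators. It is attained by a rule with three
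tiers, and in general it cannot be attained without selfknowledge. We also
find the highest mean payoff at which cooperators can resist defectors.

We then solve the two natural decentralized cases, random encounters and free
choice of partners, including the higher-order reasoning left open
in~\cite{sob03}. In both, a population of cooperators is unstable unless some
label proves that its bearer is a defector. The fate of rare cooperators is
decided by a sharp threshold on the exponential moments of the likelihood
ratio of the labels.

\section{Basic Assumptions and Notation}

The idea that imperfect signs of character can protect cooperators was
modelled by Frank~\cite{frank87}. His players pair with others showing the
same signal, and work alone if the signal is too poor. He obtained a stable
mixture of types. A later exchange with Harrington~\cite{harr89,frank89}
concerned whether rare cooperators can get started when defectors are able to
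produce every signal. Bergstrom~\cite{berg03} computed the index of
assortativity for two labels when everybody is paired within his own label.
Sobkowicz~\cite{sob03} let cooperators refuse apparent defectors, and
in~\cite{sob04} added repeated search, costs of recognition and simulations.

Related models treat optional play with occasionally observed
types~\cite{prik17} and matching by labels in the evolution of
preferences~\cite{wu20}. Wang and Wu~\cite{wangwu} derive sorting by label
from stable matching in a model of preference evolution without an outside
option. Hssaine and Banerjee~\cite{hss18} study the role of self-awareness in
team formation when the organizer knows the types.

The models closest to ours~\cite{frank87,berg03,sob03,sob04} work out the
consequences of particular matching procedures. We ask what any procedure can
achieve when nobody else knows a player's type. Sorting by label, and the
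stable mixtures it can produce, are due to Frank and Bergstrom. To our
knowledge the optima over all procedures (Theorems~\ref{best}
and~\ref{front}), the equilibrium and uniqueness results (Theorems~\ref{enc}
and~\ref{free}) and the invasion threshold (Theorem~\ref{dyn}) are new.

The population is a continuum, with a share $x\in(0,1)$ of cooperators. Each
player knows his own type and carries a public label $s$. Labels have density
$f$ among cooperators and $g$ among defectors with respect to a measure
$\nu$, with $f+g>0$. We write $F,G$ for the two laws and omit $d\nu$ from
integrals. The likelihood ratio is $L=f/g\in[0,\infty]$, and $L^*$ is its
essential supremum. The density of label $s$ in the population and the share
of cooperators among its bearers are
\[
n=xf+(1-x)g,\qquad \mu=xf/n .
\]
In the two-label model of~\cite{berg03,sob03}, cooperators are labelled
correctly with probability $\alpha$ and defectors with probability $\beta$.
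There $L$ takes the values $L_+=\alpha/(1-\beta)$ and $L_-=(1-\alpha)/\beta$.

\subsection{Basic game scenarios}

A cooperator earns $R$ with a cooperator and $S$ with a defector. A defector
earns $T$ with a cooperator and $0$ with a defector. A single player earns
$0$. We allow any $T>R>0>S$. The additive game has $R=b-c$, $S=-c$, $T=b$.
Put
\[
\tau=\frac TR,\qquad \rho=\frac R{|S|},\qquad \gamma=\frac1{1+\rho},\qquad
k=k(x)=\frac{1-x}{\rho x}.
\]
As $x$ grows from $0$ to $1$, $k$ falls from $\infty$ to $0$. A partner who
cooperates with probability $\mu$ is worth
\[
h(\mu)=R\mu-|S|(1-\mu)=(R+|S|)(\mu-\gamma)
\]
to a cooperator. Since $\mu=L/(L+\rho k)$, we have $h(\mu)\ge0$ exactly when
$L\ge k$. We shall often use the function
\begin{equation}\label{phi}
\varphi=f-(k+\tau)g=A\,n\,(\mu-\mu^*).
\end{equation}
Here $A=1/x+(k+\tau)/(1-x)>0$, and $\mu^*\in(0,1)$ is the value of $\mu$ at
$L=k+\tau$.

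Let $\delta(x)$ be the mean payoff of cooperators minus that of defectors.
The population follows $\dot x=x(1-x)\delta(x)$, and matching adjusts to the
current $x$. A mixed population is \emph{stable} if $\delta>0$ just below it
and $\delta<0$ just above it.

\section{Matching rules}

Fix $x$. Any procedure that gives each player at most one partner determines
the following functions of the label:
\begin{description}
\item[$y_C,\ y_D$:] the probabilities that a cooperator, respectively a
defector, is matched with a cooperator;
\item[$d$:] the probability that a cooperator is matched with a defector, so
that $y_C+d\le1$;
\item[$w_C,\ w_D\ge0$:] the expected costs of search, signals or fees.
\end{description}
The payoffs are $u_C=Ry_C-|S|d-w_C$ and $u_D=Ty_D-w_D$, and
$\delta=\int fu_C-\int gu_D$. Counting mixed pairs from both sides gives
$x\int fd=(1-x)\int gy_D$, that is,
\begin{equation}\label{count}
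\int fd=\rho k\int gy_D .
\end{equation}
We call the rule \emph{admissible} if at every label
\begin{equation}\label{adm}
u_C\ge0,\qquad u_D\ge0,\qquad u_D\ge Ty_C-w_C .
\end{equation}
Where $f=0$ we set $y_C=d=w_C=0$. Where $g=0$ we set $y_D=y_C$ and $w_D=w_C$.

The first two inequalities say that anybody can stay single for free. The
third says that a defector can copy the conduct of a cooperator with the same
label until the game is played. Thus every Nash equilibrium of every
voluntary procedure is admissible, provided that types are visible only
through labels and actions cost both types the same.

\begin{lemma}\label{red}
For an admissible rule put $z=\min(y_C,u_D/T)$. Then:
\begin{enumerate}
\item[(a)] $u_C\le Rz-|S|d$ and $u_D\ge Tz$;
\item[(b)] $(z,d)$ lies in the triangle with vertices $(0,0)$,
$(\gamma,1-\gamma)$, $(1,0)$;
\item[(c)] $y_D\ge z$ and $\int fd\ge\rho k\int gz$;
\item[(d)] $\delta\le R\int z\varphi$.
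\end{enumerate}
If there are no costs and $y_C=y_D=y$, then $\delta=R\int y\varphi$.
\end{lemma}

\begin{proof}
The bound on $u_D$ is immediate, and so is the bound on $u_C$ if $z=y_C$.
Otherwise $u_D=Tz$, and (\ref{adm}) gives $w_C\ge T(y_C-z)\ge R(y_C-z)$. This
proves (a).

From (a) and $u_C\ge0$ we get $d\le\rho z$. Together with $z,d\ge0$ and
$z+d\le1$ this is (b). Next, $y_D\ge u_D/T\ge z$, so (\ref{count}) gives (c).
By (a) and (c),
\[
\delta\le R\int fz-|S|\int fd-T\int gz\le R\int fz-(Rk+T)\int gz ,
\]
which is (d). Without costs and with $y_C=y_D$, both steps are equalities.
\end{proof}

\paragraph{Random encounters.}
This is the setting of the matching tables of~\cite{sob03}. Each player meets
one random opponent, both see both labels, and they play if both consent.
Defectors always consent, which is weakly dominant for them. Let
$\sigma(s,t)$ be the probability that a cooperator labelled $s$ accepts the
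label $t$. His gain from accepting is a positive multiple of
\begin{equation}\label{gain}
f(t)\,\sigma(t,s)-k\,g(t).
\end{equation}
At the first level of reasoning he assumes $\sigma(t,s)=1$ and accepts when
$L(t)\ge k$. For $L_-<k\le L_+$ this is the rule of~\cite{sob03}. That paper
observes that a badly labelled cooperator should be suspicious of anyone who
accepts him, and leaves the resulting hierarchy of beliefs aside. The
inference is a form of Akerlof's adverse selection~\cite{ak70}, and the
hierarchy ends at the second level.

\begin{theorem}\label{enc}
The rule ``a cooperator consents exactly when both labels have $L\ge k$'' is
a best reply to the first level of reasoning and to itself. No equilibrium
matches a cooperator at any other pair of labels. No equilibrium gives any
player a higher payoff.
\end{theorem}

\begin{proof}
Against either rule, (\ref{gain}) is nonnegative when both labels have
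$L\ge k$. It is nonpositive otherwise. This proves the first claim.

Take any equilibrium and suppose $L(t)<k$. Then (\ref{gain}) is negative, so
$\sigma(s,t)=0$. A cooperator labelled $t$ who faces $s$ is therefore
accepted only by defectors. He refuses if $g(s)>0$, and finds no consenting
partner if $g(s)=0$.

At the remaining pairs of labels, a cooperator's payoff is proportional to
$\sigma(s,t)[f(t)\sigma(t,s)-kg(t)]$ and a defector's to $f(t)\sigma(t,s)$.
Both are largest when $\sigma=1$.
\end{proof}

We use this equilibrium for random encounters and mark it with the index $E$.

\paragraph{Free choice of partners.}
Now let players approach whomever they like. A \emph{block} consists of two
groups, with labels $s$ and $t$ (possibly equal), that leave to be paired at
random with each other. Both groups contain cooperators, who must gain
strictly. Defectors in the groups must not lose. Defectors who would gain
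strictly cannot be screened out: if those labelled $s$ would, the share of
cooperators in that group is at most $\mu(s)$, and likewise for $t$.

The \emph{sorted rule}, which is Frank's~\cite{frank87}, pairs players at
random within each label with $L\ge k$ and leaves the rest single. One might
hope that cooperators could improve on it by exploiting what they know about
themselves. They cannot do so without creating a block.

\begin{theorem}\label{free}
The sorted rule is admissible and has no block. Every admissible rule without
a block gives almost every player the same payoff as the sorted rule, except
that defectors with $L=k$ may get less.
\end{theorem}

\begin{proof}
The sorted rule has $y_C=y_D=\mu\ind_{L\ge k}$ and $u_C=h(\mu)^+$, so it is
admissible. Suppose that groups with cooperator shares $\mu'_s,\mu'_t$ block
it. Cooperators labelled $t$ gain strictly, so $\mu'_s>\mu(t)$. Defectors
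labelled $t$ then gain strictly too, so $\mu'_t\le\mu(t)$. Hence
$\mu'_s>\mu'_t$. By symmetry $\mu'_t>\mu'_s$, a contradiction.

Now take an admissible rule without a block. If $u_C(s)<h(\mu(s))$, two
groups labelled $s$ with cooperator share $\max(\mu(s),u_D(s)/T)$ would
block. Thus $u_C\ge h(\mu)^+$. We have the identity
\[
(z+d)h(\mu)-(Rz-|S|d)=(R+|S|)\,[\mu d-(1-\mu)z].
\]
By Lemma~\ref{red}(c), the right side has a nonnegative integral against $n$.
Therefore
\[
\int nh(\mu)^+\le\int nu_C\le\int n(Rz-|S|d)\le\int n(z+d)h(\mu)
\le\int nh(\mu)^+ ,
\]
and all of these are equalities. So, almost everywhere,
$u_C=Rz-|S|d=h(\mu)^+$.

Where $L>k$ we have $z+d=1$, hence $h(z)=h(\mu)$ and $z=\mu$. Where $L<k$ we
have $z=0$. Where $L=k$ we have $d=\rho z$, hence $z\le\gamma=\mu$. Finally,
equality in Lemma~\ref{red}(c) gives $y_D=z$ for almost all defectors. Since
$Tz\le u_D\le Ty_D$, their payoff is $Tz$.
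\end{proof}

The exception matters for at most countably many $x$. We use the sorted rule
for free choice and mark it with the index $F$.

\subsection{Calculation of relative frequencies and assortative index}

Let $p=\int fy_C$ and $q=\int gy_D$ be the chances that a cooperator and a
defector obtain a cooperating partner. Write $F_k=F(L\ge k)$ and
$G_k=G(L\ge k)$. For the two decentralized rules,
\[
p_E=xF_k^2,\quad q_E=xF_kG_k,\qquad
p_F=\int_{L\ge k}\mu f,\quad q_F=\int_{L\ge k}\mu g .
\]
Bergstrom's index is $a=p-q$. When some players stay single it no longer
determines the dynamics, because Lemma~\ref{red} gives
$\delta=R[p-(k+\tau)q]$. Explicitly,
\begin{equation}\label{deltas}
\delta_E=RxF_k\,[F_k-(k+\tau)G_k],\qquad
\delta_F=R\int_{L\ge k}\mu\varphi .
\end{equation}

This also calls for a correction to~\cite{sob03}. The formula
$\delta=ab-c$ used there charges the cost $c$ to unmatched cooperators. The
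tables of that paper give $p=\alpha^2x$ and $q=(1-\beta)x$, as
in~\cite{sob04}, and so
\[
\delta=x[\alpha^2R-(1-\beta)T]-(1-x)(1-\beta)|S| .
\]
The qualitative conclusion of~\cite{sob03} survives. Indeed, in random
encounters any $\sigma$ that does not depend on $x$ makes $\delta$ affine in
$x$ with $\delta(0)\le0$, which excludes a stable mixture. We shall see that
the conclusion fails once consent responds to $x$.

\section{Comparison of payoffs}

\subsection{The best possible rule}

Let $\Delta(x)$ be the supremum of $\delta(x)$ over all admissible rules.
Define
\[
\Phi(\omega)=\int\max\bigl\{0,\ \gamma[\omega(f-kg)-\tau g],\
f-(\omega k+\tau)g\bigr\}.
\]

\begin{theorem}\label{best}
For all labels, payoffs and $x\in(0,1)$,
\[
\Delta(x)=R\min_{1\le\omega\le1/\gamma}\Phi(\omega),
\]
and $\Delta(x)>0$ if and only if $L^*>k(x)+\tau$.

The supremum is attained in an equilibrium of a costless procedure in which
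players announce their types and may refuse a partner after seeing his label.
For a minimizing $\omega$ put
\[
\ell_1=k+\frac\tau\omega,\qquad
\ell_2=\frac{(1-\gamma)(\omega k+\tau)}{1-\gamma\omega}\in[\ell_1,\infty].
\]
Players with $L<\ell_1$ stay single. Players with $\ell_1<L<\ell_2$ are
always matched, and obtain a cooperator with probability $\gamma$. Players
with $L>\ell_2$ always obtain a cooperator.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Put
\[
J_\omega(z,d)=z\varphi+(\omega-1)(fd/\rho-kgz).
\]
Lemma~\ref{red}(c,d) gives $\delta\le R\int J_\omega(z,d)$ for $\omega\ge1$.
The function $J_\omega$ is linear in $(z,d)$. Since $(1-\gamma)/\rho=\gamma$,
its values at $(0,0)$, $(\gamma,1-\gamma)$ and $(1,0)$ are the three terms in
the definition of $\Phi$. By Lemma~\ref{red}(b), $\delta\le R\Phi(\omega)$.

\emph{Choice of tiers.} Call these vertices the lower, middle and upper tier.
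Assign to each label a tier that maximizes $J_\omega$, and call
$B=\int(fd/\rho-kgz)$ the balance of the assignment. The integrand of $\Phi$
is a maximum of three affine functions of $\omega$. So $\Phi$ is convex on
$\mathbb R$, and by dominated convergence the least and greatest balances are
the one-sided derivatives $\Phi'(\omega-)$ and $\Phi'(\omega+)$.

At $\omega=1$ the middle value is $\gamma$ times the upper value. The middle
tier can thus be avoided, which gives $\Phi'(1-)\le0$. At $\omega=1/\gamma$
the middle value is at least the upper value, and is nonnegative only if
$f\ge kg$. Avoiding the upper tier gives $\Phi'((1/\gamma)+)\ge0$.

A minimizer $\omega$ on $[1,1/\gamma]$ therefore satisfies
$\Phi'(\omega-)\le0\le\Phi'(\omega+)$. Randomize between the two extreme
assignments, independently for each player and regardless of type, so that
$B=0$. Comparing the three values gives the thresholds $\ell_1,\ell_2$. In
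particular $L>k$ throughout the middle and upper tiers.

\emph{The procedure.} Players learn their tiers and then announce their
types. The lower tier stays single. In each of the other two tiers, and at
each label, form a \emph{mixed} group from all declared defectors and
$1/\rho$ times as many declared cooperators, chosen at random. There are
enough cooperators, because $(1-x)g/\rho=xkg\le xf$. The remaining declared
cooperators form the \emph{pure} group of the tier. With truthful
announcements, a mixed group has cooperator share exactly $\gamma$ at every
label.

Pair at random the upper pure group with itself, the middle mixed group with
itself, and the upper mixed group with the middle pure group. The last two
groups must have equal size. Let $C_M,D_M$ be the masses of cooperators and
defectors in the middle tier, and $D_U$ the mass of defectors in the upper
tier. The equation $B=0$ reads $(1-\gamma)C_M=\gamma D_M+D_U$, or
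\[
C_M-\frac{D_M}\rho=\frac{D_U}{1-\gamma}.
\]
The two sides are precisely the sizes in question.

\emph{Incentives.} An announcement of a type that does not occur at the
player's label is treated as an announcement of the other type. A player of
the upper tier obtains a cooperator whatever he announces. A player of the
middle tier obtains one with probability $\gamma$, whatever he announces and
whatever label his partner shows, and $h(\gamma)=0$. So nobody gains by
lying, by refusing, or by both. This equilibrium has $y_C=y_D=z$ and $B=0$.
By Lemma~\ref{red}, $\delta=R\int z\varphi=R\Phi(\omega)$.

\emph{Sign.} If $L^*\le k+\tau$, then $\varphi\le0$ and $\delta\le0$.
Otherwise, pairing within each label with $L>k+\tau$ gives
$\delta=R\int\mu\varphi^+>0$.
\end{proof}

In the additive game with $L^*>1$, some procedure favours cooperators at $x$
if and only if
\[
\frac bc>1+\frac1{x(L^*-1)} .
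\]
Below this threshold no search process, mediator or costly signal can help.

The optimal rule uses selfknowledge in an essential way. Self-declared
cooperators of middling reputation absorb the well-labelled defectors, so
that well-labelled cooperators never meet a defector. To measure the gain,
call a rule \emph{blind} if it is costless and forms pairs from labels alone.

\begin{corollary}
The largest $\delta$ under a blind rule is $\Delta_0=R\int\mu\varphi^+$. Thus
$\Delta_0$ and $\Delta$ are positive for the same $x$. If $L$ has at least
two essential values in $(k+\tau,\infty)$, then $\Delta>\Delta_0$.
\end{corollary}

\begin{proof}
Let $M$ be the symmetric measure of matched pairs of labels. Its marginal
$M_1$ is at most $n\nu$. By Lemma~\ref{red}, (\ref{phi}) and
$2\mu(s)\mu(t)\le\mu(s)^2+\mu(t)^2$,
\[
\delta=RA\iint\mu(t)(\mu(s)-\mu^*)\,dM
\le RA\int\mu(\mu-\mu^*)\,dM_1\le R\int\mu\varphi^+ .
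\]
Pairing within the labels with $L>k+\tau$ attains this bound.

If $\Delta_0=\Delta$, that rule maximizes $J_\omega$ almost everywhere for a
minimizing $\omega$. At a finite $L>k+\tau$ it has $(z,d)=(\mu,1-\mu)$ with
$\gamma<\mu<1$. The middle and upper tiers must then tie, which happens only
at $L=\ell_2$.
\end{proof}

Keeping defectors out requires leaving some cooperators without partners. The
next result gives the unavoidable loss. Let
\[
W=\sup\Bigl\{\int fz:\ 0\le z\le1,\ \int z(f-\tau g)\ge0\Bigr\}.
\]
This is an optimization over tests, of the Neyman--Pearson kind.

\begin{theorem}\label{front}
Under any admissible rule and at any $x$ with $\delta(x)\ge0$, the mean payoff
of the population is at most $RW$. Conversely, let $L^*>\tau$ and
$\varepsilon>0$. There is a rule, admissible for $x$ near $1$, under which
$x=1$ is asymptotically stable and the mean payoff tends to a limit above
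$RW-\varepsilon$.
\end{theorem}

\begin{proof}
If $\delta\ge0$, the mean payoff is at most $\int fu_C\le R\int fz$.
Lemma~\ref{red}(d) gives $\int z(f-\tau g)\ge0$, so this is at most $RW$.

For the converse take a nearly optimal $z$. Mix it with a small weight of
$\ind_{L>\tau}$, so that $\int z(f-\tau g)>0$. Then set $z=0$ where $L<\eta$,
for a small $\eta\in(0,\tau)$. This keeps the strict inequality and lowers
$\int fz$ by at most $\eta$.

Admit each player with probability $z(s)$ and pair those admitted at random.
For $k\le\eta$, cooperators accept every admitted label, and the rule is
admissible. As $x\to1$, the share of cooperators among those admitted tends
to $1$. Hence $\delta\to R\int z(f-\tau g)>0$, and the mean payoff tends to
$R\int fz$.
\end{proof}

\subsection{Stable populations without an organizer}

For $F_k>0$ define
\[
m(k)=F_k/G_k-k ,
\]
with $m(k)=\infty$ if $G_k=0$. When $L$ is finite, this is the mean excess of
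$L$ over $k$ among defectors with $L\ge k$. Define also the tail scale
\[
\lambda=\inf\Bigl\{r>0:\ \int f\,e^{L/r}<\infty\Bigr\}\in[0,\infty].
\]

\begin{theorem}\label{dyn}
\begin{enumerate}
\item[(a)] If $F_k>0$, then $\delta_E$ has the sign of $m(k)-\tau$. If
$F_k=0$, then $\delta_E=\delta_F=0$. Moreover, $\delta_E>0$ implies
$\delta_F>0$, and $\delta_F<0$ implies $\delta_E<0$.
\item[(b)] As $x\to1$, both $\delta_E$ and $\delta_F$ tend to $R-T\,G(f>0)$.
So a population of cooperators is stable if $G(f=0)>1-R/T$, and unstable if
$G(f=0)<1-R/T$.
\item[(c)] If $\lambda>\tau$, both are positive at arbitrarily small $x$. If
$\lambda<\tau$ and $L^*=\infty$, both are negative at arbitrarily small $x$.
If $L^*<\infty$, both vanish for small $x$.
\item[(d)] Let $L^*=\infty$. If $\liminf_{k\to\infty}m(k)>\tau$, both are
positive for all small $x$. If $\limsup_{k\to\infty}m(k)<\tau$, both are
negative for all small $x$.
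\end{enumerate}
\end{theorem}

Both functions are left-continuous in $k$, so the signs in (c) hold on
intervals. Thus for $\lambda>\tau$ the all-defector state does not attract
any neighbourhood of itself. For $\lambda<\tau$, sufficiently rare
cooperators stay rare.

\begin{proof}
(a) The first two claims follow from (\ref{deltas}). By (\ref{phi}),
$(\mu-\mu^*)\varphi\ge0$, so
\[
\delta_F\ge R\mu^*\,[F_k-(k+\tau)G_k].
\]
This gives both implications, since $G_k>0$ implies $F_k\ge kG_k>0$.

(b) As $k\to0$ we have $F_k\to1$, $G_k\to G(f>0)$, and $\mu\to1$ wherever
$f>0$. Apply dominated convergence in (\ref{deltas}).

(c) The last claim follows from (a). If $F(L=\infty)>0$, then
$\lambda=\infty$ and
\[
F_k\ge F(L=\infty),\qquad kG_k\le F(k\le L<\infty)\to0 .
\]
Hence $m(k)\to\infty$ and both functions are positive for small $x$. We may
therefore assume, here and in (d), that $L$ is finite and unbounded. Then
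\[
H(k):=F_k-kG_k=\int g\,(L-k)^+=\int_k^\infty G_u\,du,\qquad m(k)=H(k)/G_k .
\]

Suppose $\delta_E\le0$ for all large $k$. Then $H\le-\tau H'$ almost
everywhere for large $k$, so $H(k)=O(e^{-k/\tau})$. Since $G_{k+1}\le H(k)$,
the integral $\int gLe^{L/r}$ is finite for every $r>\tau$, and
$\lambda\le\tau$. With (a), this proves the first claim.

Now let $\lambda<\tau$. Choose $\theta$ with $1/\tau<\theta<1/\lambda$, so
that $\int ge^{\theta L}<\infty$. Write $Z=L-k$. For $k\ge K$ and $Z\ge0$,
\[
\gamma\le\mu=\frac{L}{L+\rho k}\le\gamma\,\frac Lk
\le\gamma\Bigl(1+\frac ZK\Bigr).
\]
Since $\varphi=g\,(Z-\tau)$, it follows that
\begin{equation}\label{psi}
\delta_F\le R\gamma\,\Psi(k),\qquad
\Psi(k)=\int_{Z\ge0}g\,\psi(Z),\qquad
\psi(Z)=Z-\tau+\frac{Z(Z-\tau)^+}K .
\end{equation}
For large $K$,
\[
\int_0^\infty e^{-\theta Z}\psi(Z)\,dZ
\le\frac1{\theta^2}-\frac\tau\theta+\frac2{K\theta^3}<0 .
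\]
The function $\psi$ is negative below $\tau$ and positive above it. Hence the
same integral over $[0,Y]$ is negative for every $Y>0$. By Fubini's theorem,
which applies because $\int ge^{\theta L}<\infty$,
\[
\int_K^\infty e^{\theta k}\Psi(k)\,dk
=\int_{L>K}g\,e^{\theta L}\int_0^{L-K}e^{-\theta Z}\psi(Z)\,dZ<0 .
\]
So $\delta_F<0$ at some $k>K$, and $\delta_E<0$ there by (a). As $K$ is
arbitrarily large, the second claim follows.

(d) The first claim follows from (a). For the second, suppose
$m(u)\le m_0<\tau$ for all $u\ge k$. Then
\[
\int_{Z\ge0}gZ^2=2\int_k^\infty H(u)\,du\le2\tau H(k)\le2\tau^2G_k .
\]
Taking $K=k$ in (\ref{psi}) gives
$\delta_F\le R\gamma G_k(m_0-\tau+2\tau^2/k)$. This is negative for large
$k$, and (a) finishes the proof.
\end{proof}

Parts (c) and (d) answer the question raised in~\cite{harr89,frank89} for
general labels. A signal that only cooperators can produce is not necessary
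for invasion. For normal labels with equal variances and different means, $L$
is lognormal and $m(k)\to\infty$. Cooperators then invade in every game.

Arbitrarily convincing signals are not sufficient either. For $g(s)=e^{-s}$
and $f(s)=se^{-s}$ on $(0,\infty)$ we have $L^*=\infty$ but $m\equiv1$. In
every game $\delta_E<0$ for all $x$, and $\delta_F<0$ for small $x$, although
$\Delta>0$ for all $x$.

\begin{corollary}\label{mix}
Consider random encounters.
\begin{enumerate}
\item[(a)] Let $L$ take the values $0<L_1<\dots<L_N<\infty$, and put
$r_i=F_{L_i}/G_{L_i}$. The stable mixed populations are exactly the points
$k(x)=L_i$ with $i<N$ and $r_i<L_i+\tau<r_{i+1}$.
\item[(b)] For any game, every nonempty finite subset of $(0,1)$ is the set
of stable mixed populations for some labels with $f,g>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Put $L_0=0$. On $L_{i-1}<k\le L_i$ we have $m(k)=r_i-k$, which increases
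with $x$. A change of sign from plus to minus can therefore occur only at a
jump. Comparing the two sides of the jump gives the stated condition.

(b) Choose a smooth bounded function $m\ge1$ with $m(0)=1$ and $m'>-1$ that
crosses $\tau$ upwards exactly at the prescribed values of $k$, and downwards
once between consecutive ones. Small oscillations about $\tau$ make this
possible. We use the classical inversion formula for mean excess
functions~\cite{hw81}. Put
\[
H(k)=\exp\Bigl(-\int_0^k\frac{du}{m(u)}\Bigr),\qquad \bar G=H/m .
\]
Then $\bar G(0)=1$, $\bar G(\infty)=0$ and $\bar G'=-H(1+m')/m^2<0$. Also
$\int_k^\infty\bar G=H(k)$. Hence $g=-\bar G'$ and $f(s)=sg(s)$ are positive
probability densities on $(0,\infty)$, with $L(s)=s$ and mean excess $m$.
Apply Theorem~\ref{dyn}(a).
\end{proof}

\subsection{The two-label model}

Take the additive game with $0<\alpha,\beta<1$ and $\alpha+\beta>1$. The case
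$\alpha+\beta<1$ follows by exchanging the names of the labels. Put
\[
x_u=\frac{c(1-\beta)}{(b-c)(\alpha+\beta-1)},\qquad
x_s=\frac{c\beta}{c\beta+(b-c)(1-\alpha)} .
\]
These solve $k+\tau=L_+$ and $k=L_-$ respectively.

For $L_-<k\le L_+$, both $\delta_E$ and $\delta_F$ have the sign of $x-x_u$.
For $x\ge x_s$ all labels are accepted. Then $\delta_E=-c$ and
$\delta_F=b\,a_B(x)-c$, where
\[
a_B(x)=\frac{(\alpha+\beta-1)^2\,x(1-x)}{Q(1-Q)},\qquad
Q=\alpha x+(1-\beta)(1-x),
\]
is Bergstrom's index. Thus $x=1$ is never stable. Under random encounters
there is a stable mixture if and only if
\[
\frac{\alpha+\beta-1}{\beta(1-\beta)}>\frac b{b-c} .
\]
It lies at $x_s$ and attracts all of $(x_u,1)$.

If $L_+>\tau$, the optimal test in Theorem~\ref{front} admits all apparent
cooperators and a fraction $(\alpha-\tau(1-\beta))/(\alpha+\tau\beta-1)$ of
the others. This gives
\[
W=\frac{\tau(\alpha+\beta-1)}{\alpha+\tau\beta-1}.
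\]

For example, take $\alpha=3/4$, $\beta=3/5$, $b=10$, $c=1$, all values used
in~\cite{sob03}. That paper predicts stable states at $x=0$ and $x=1$ only.
Here random encounters have a stable mixture at $4/19$. Free choice has two,
at $4/19$ and $16/21$, because $10a_B(x)=1$ has the roots $2/7$ and $16/21$
(see Appendix~1). An organizer can stabilize $x=1$ with a mean payoff
arbitrarily close to $\frac{14}{15}R$, and cannot exceed this value. The
fixed rule of~\cite{sob03} yields $\frac9{16}R$.

\subsection{Conclusions}

The likelihood ratio of the labels sets the limits of partner choice. Its
largest value decides whether any voluntary procedure can favour cooperators.
Selfknowledge does not move that boundary, but in general it raises the
advantage available inside it. Without an organizer, the tail of the
likelihood ratio decides whether cooperators can invade. Stable full
cooperation then requires labels that convict defectors. The pure outcomes
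found in~\cite{sob03} come from holding the rule of consent fixed while the
population changes.

These results assume that a single player earns as much as two matched
defectors do, and that consent adjusts faster than types evolve. The optimal
rule needs an organizer who can enforce exclusion, and its players are only
weakly willing to tell the truth. Blocks in Theorem~\ref{free} offer a
certain match and not a lottery. The boundary cases $\lambda=\tau$ and
$G(f=0)=1-R/T$ are not decided by Theorem~\ref{dyn}.

\newpage
\section*{Appendix 1: Matching tables}

The first table shows consent in random encounters with two labels. The
letter is the true type and the subscript is the label. Two defectors always
consent. The starred entry is the one left in doubt in~\cite{sob03}. The last
three columns follow from Theorem~\ref{enc}.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Pair & Rule of~\cite{sob03} & $k>L_+$ & $L_-<k\le L_+$ & $k\le L_-$\\ \hline
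$C_C,\ C_C$ & YES     & NO & YES & YES\\
$C_C,\ C_D$ & NO      & NO & NO  & YES\\
$C_D,\ C_D$ & NO      & NO & NO  & YES\\
$C_C,\ D_C$ & YES     & NO & YES & YES\\
$C_C,\ D_D$ & NO      & NO & NO  & YES\\
$C_D,\ D_C$ & YES$^*$ & NO & NO  & YES\\
$C_D,\ D_D$ & NO      & NO & NO  & YES\\ \hline
\end{tabular}
\end{center}

The second table shows the sign of the payoff difference for $\alpha=3/4$,
$\beta=3/5$, $b=10$, $c=1$.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Range of $x$ & Random encounters & Free choice & Best rule\\ \hline
$(0,\,8/143)$     & $0$ & $0$ & $0$\\
$(8/143,\,8/63)$  & $-$ & $-$ & $0$\\
$(8/63,\,4/19)$   & $+$ & $+$ & $+$\\
$(4/19,\,2/7)$    & $-$ & $-$ & $+$\\
$(2/7,\,16/21)$   & $-$ & $+$ & $+$\\
$(16/21,\,1)$     & $-$ & $-$ & $+$\\ \hline
\end{tabular}
\end{center}

\end{document}
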